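\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\F{\mathscr F}
\def\eps{\varepsilon}
\def\vphi{\varphi}

\title{Sliding drops: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Mellet that the quasi-static
model for a one-dimensional drop on an inclined plane has a unique global
solution. A formula for the two contact angles replaces the analysis of the
obstacle problem, and one contraction replaces the time discretization. We then
recover their results on traveling waves, pulsating solutions, sticking and
homogenization.
\end{abstract}

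\section{Introduction}
\subsection{Equilibrium drops}
Let a thin drop of volume $V_0>0$ rest on a plane that makes an angle
$\alpha\in(0,\pi/2]$ with the horizontal. Suppose that its height depends only
on the downhill coordinate $x$. Surface tension and gravity give a profile $v$
the energy
$$
\F(v)=\int_\RR \frac12|v_x|^2+\frac{k^2}{2}v^2-g\,x\,v\,dx,
\qquad k=\sqrt{\kappa\cos\alpha},\quad g=\kappa\sin\alpha,
$$
where $\kappa>0$ is the capillarity constant. We call $u$ a \emph{drop on}
$(a,b)$ if
\begin{equation}\label{eq:drop}
\begin{array}{c}
\{u>0\}=(a,b),\\[4pt]
u=\mathrm{argmin}\left\{\F(v)\,;\ v\in H^1_0(a,b),\ v\ge0,\
\int v\,dx=V_0\right\}.
\end{array}
\end{equation}
The component of its weight along the plane is
$\gamma:=gV_0=V_0\kappa\sin\alpha$.

\subsection{The quasi-static model}
In the quasi-static model, \eqref{eq:drop} holds at every time, and the outward
velocity $V$ of each contact point obeys
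\begin{equation}\label{eq:law}
\min\Big\{-V+\frac12|u_x|^2-\beta,\ |u_x|\Big\}=0 .
\end{equation}
Here $\beta(x)$ is the adhesion coefficient. Thus $V=\frac12|u_x|^2-\beta$ when
the contact angle is positive, and a contact point with zero angle may recede
faster.

This problem was formulated and solved by Kim and Mellet \cite{KM}. For a
horizontal plane in higher dimensions we refer to Grunewald and Kim \cite{GK}
and Feldman and Kim \cite{FK}. Guidotti and Walker \cite{GW} obtain local
classical solutions of a related model with a two-dimensional wetted region and
small inclination, and Gao and Liu \cite{GL} study numerical schemes for drops
that split and merge. For \eqref{eq:drop}--\eqref{eq:law} itself, the only
earlier proof of existence and uniqueness that we know is the one in \cite{KM}.

That proof starts from the $C^{1,1}$ regularity theory for the obstacle problem.
A series of maximum principle arguments shows that the Lagrange multiplier and
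the contact angles are monotone in the length $\ell=b-a$, and that there is a
maximal length $\ell_c$. Barriers then give Lipschitz dependence on $\ell$. A
solution is constructed by a time-discrete scheme, uniform estimates and
compactness, and uniqueness is deduced from a comparison principle.

\subsection{Contact angles and reflection}
We replace all of these steps by two observations. First, the slopes of a drop
at its rear and front are
$$
\frac{V_0}{2m}-gm\qquad\mbox{and}\qquad-\Big(\frac{V_0}{2m}+gm\Big),
$$
with the \emph{same} explicit increasing function $m=m(\ell)$ in all four terms.
Smoothness, strict monotonicity and the value of $\ell_c$ can be read off.
Second, the extra displacement of the rear point that keeps $\ell\le\ell_c$ is a
running maximum. Taking a running maximum is a Lipschitz operation in the
uniform norm, so Picard's iteration gives existence and uniqueness together.

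Both tools are classical. Computing a quasi-static profile and deriving
equations for the two contact points is standard in fluid mechanics (see Hocking
\cite{H} and Savva and Kalliadasis \cite{SK}, where the velocity laws are
different), and we claim no novelty for the profile itself. The running maximum
formula is due to Skorokhod \cite{S}, and iterating it is a standard way to
solve reflected equations; see \cite{KV} for more general Lipschitz reflection
maps. We prove the little that we need. The reduced system \eqref{eq:S} below
and the identity $H-G=\gamma$ come from \cite{KM}. Our contribution is the
direct way of deriving and solving that system, together with a short stability
argument for pulsating solutions.

\section{Main results and outline of the paper}
The constants $V_0$, $\kappa$ and $\alpha$ are fixed throughout. The function
$\beta:\RR\to\RR$ is always Lipschitz, with constant $K$. We use the notion of
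solution of \cite{KM}.

\begin{definition}\label{def:sol}
Let $u_0$ be a drop on $(a_0,b_0)$. A function $u(x,t)$ is a solution with
initial data $u_0$ if there are locally Lipschitz functions $a,b$ on
$[0,\infty)$ such that $a(0)=a_0$, $b(0)=b_0$, the function $u(\cdot,t)$ is a
drop on $(a(t),b(t))$ for every $t\geq0$, and for a.e.\ $t$
\begin{equation}\label{eq:P}
\left\{
\begin{array}{l}
\min\{a'+\frac12|u_x(a)|^2-\beta(a),\ |u_x(a)|\}=0,\\[4pt]
\min\{-b'+\frac12|u_x(b)|^2-\beta(b),\ |u_x(b)|\}=0.
\end{array}\right.
\end{equation}
\end{definition}

The main theorem is the following (Theorem 2.2 of \cite{KM}, in the numbering of
the arXiv version).

\begin{theorem}\label{thm:ex}
For every Lipschitz function $\beta$ and every drop $u_0$, there is exactly one
solution with initial data $u_0$. If $\beta$ is bounded below, then $a$ and $b$
are Lipschitz on the whole of $[0,\infty)$.
\end{theorem}

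The last assertion covers every physical coefficient, since $\beta$ is half the
square of the equilibrium angle. For arbitrary $\beta$, Lipschitz continuity in
time has to be understood locally: if $\beta(x)=-x$ and $b_0>0$, then $b'\ge b$
by \eqref{eq:S} below, and $b$ grows exponentially.

The remaining statements of this section are also due to Kim and Mellet. None of
them is used to prove Theorem \ref{thm:ex}. We include them to show that the
rest of the theory can also do without the estimates that we have bypassed.

\begin{proposition}[Comparison principle]\label{prop:cp}
If the endpoints of two solutions satisfy $a_1\le a_2$ and $b_1\le b_2$ at
$t=0$, then they do so for all $t\geq0$. The same is true with both inequalities
strict.
\end{proposition}

Next come the two results on long time behavior. Convergence of profiles is
always uniform in $x\in\RR$.

\begin{theorem}\label{thm:TW}
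Let $\beta$ be constant. Up to translation there is exactly one solution of the
form $v(x-ct)$, and its speed is $c=\max\{\gamma/2,\gamma-\beta\}$. Every
solution converges to a translate of it as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:puls}
Let $\beta$ have period $p$.
\begin{itemize}
\item[(i)] Suppose $\max\beta-\min\beta<\gamma$. Up to a shift in time there is
exactly one pulsating solution, that is, a solution $u_*$ defined for $t\in\RR$
with $u_*(x+p,t+T)=u_*(x,t)$ for some $T>0$. Every solution has $b'(t)>0$ for
large $t$ and converges to a time shift of $u_*$ as $t\to\infty$.
\item[(ii)] Suppose $\beta\ge0$ and $\max\beta-\min\beta>\gamma$. There is
$p_0>0$, depending on $\beta$ only through $\min\beta$ and $\max\beta$, such
that if $p\le p_0$, then the endpoints of every solution remain bounded.
\end{itemize}
\end{theorem}

The physical sign condition in (ii) is used in \cite{KM} as well. It cannot
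simply be omitted, because $b'\ge\gamma-\max\beta$ by \eqref{eq:S}.

Finally, for $\beta$ of period $1$, define the effective velocity by
\begin{equation}\label{eq:r}
r(q)=0\ \mbox{ if }\min\beta\le q\le\max\beta,\qquad
r(q)=\Big(\int_0^1\frac{dx}{q-\beta(x)}\Big)^{-1}\ \mbox{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:r}
Every solution of $x'=q-\beta(x)$ satisfies $|x(t)-x(0)-r(q)t|\le1$ for
$t\geq 0$. The function $r$ is continuous and nondecreasing.
\end{lemma}

\begin{theorem}\label{thm:hom}
Let $u^\eps$ be the solution with initial data $u_0$ and coefficient
$\beta(x/\eps)$. The problem obtained by replacing $\frac12|u_x|^2-\beta$ with
$r(\frac12|u_x|^2)$ in \eqref{eq:P} has exactly one solution $u$ with initial
data $u_0$. As $\eps\to0$, $u^\eps\to u$ uniformly on $\RR\times[0,T]$ for every
$T$.
\end{theorem}

The complete proof of Theorem \ref{thm:ex} is in Sections \ref{sec:prel} and
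\ref{sec:ex}. Proposition \ref{prop:cp} is proved in Section \ref{sec:cp}, the
other three theorems in Sections \ref{sec:TW}--\ref{sec:hom}, and Lemma
\ref{lem:r} in the appendix.

\section{Preliminaries}\label{sec:prel}
\subsection{A formulation in terms of the endpoints}
For $\ell=2L>0$, set
$$
m(\ell)=\frac{kL\coth kL-1}{k^2}\qquad\big(m(\ell)=L^2/3\ \mbox{ if }k=0\big).
$$
Since $(z\coth z)'=(\sinh z\cosh z-z)/\sinh^2z>0$ for $z>0$, the smooth function
$m$ increases strictly from $0$ to $\infty$. Hence $V_0/(2m)-gm$ decreases
strictly from $+\infty$ to $-\infty$. We denote its zero by $\ell_c$.

\begin{proposition}\label{prop:drop}
Let $\ell=b-a>0$. There is a drop on $(a,b)$ if and only if $\ell\le\ell_c$. It
is unique, and
\begin{equation}\label{eq:slopes}
u_x(a)=\frac{V_0}{2m(\ell)}-g\,m(\ell),\qquad
-u_x(b)=\frac{V_0}{2m(\ell)}+g\,m(\ell).
\end{equation}
\end{proposition}

We postpone the proof to Section \ref{sec:ob}. For $0<\ell\le\ell_c$, let
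$$
G(\ell)=\frac12\Big(\frac{V_0}{2m}-gm\Big)^2,\qquad
H(\ell)=\frac12\Big(\frac{V_0}{2m}+gm\Big)^2=G(\ell)+\gamma .
$$
These functions are smooth and strictly decreasing, with $G(0^+)=\infty$ and
$G(\ell_c)=0$. By \eqref{eq:slopes}, $u_x(b)$ never vanishes, and $u_x(a)$
vanishes exactly when $\ell=\ell_c$. So a solution in the sense of Definition
\ref{def:sol} is the same thing as a locally Lipschitz pair $(a,b)$ with
$\ell=b-a>0$ and
\begin{equation}\label{eq:S}
\min\{a'+G(\ell)-\beta(a),\ \ell_c-\ell\}=0,\qquad b'=H(\ell)-\beta(b)
\qquad\mbox{a.e.}
\end{equation}
In particular $b$ is $C^1$.

Write $s=a+b$. Two Lipschitz functions have the same derivative a.e.\ on the set
where they agree. Therefore \eqref{eq:S} gives, almost everywhere,
\begin{equation}\label{eq:ls}
\begin{array}{lll}
\ell'=G(\ell)+H(\ell)-\beta(a)-\beta(b), & s'=\gamma+\beta(a)-\beta(b)
 &\mbox{if }\ell<\ell_c,\\[4pt]
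\ell'=0, & s'=2\gamma-2\beta(b) &\mbox{if }\ell=\ell_c,
\end{array}
\end{equation}
and in both cases
\begin{equation}\label{eq:s}
s'\ge\gamma+\beta(a)-\beta(b).
\end{equation}

\subsection{Solution of the obstacle problem}\label{sec:ob}
\begin{proof}[Proof of Proposition \ref{prop:drop}]
Put $y=x-(a+b)/2\in[-L,L]$ and
\begin{equation}\label{eq:U}
U=\frac{V_0}{2m}\cdot\frac{\cosh kL-\cosh ky}{k\sinh kL}
+\frac{g}{k^2}\Big(y-L\,\frac{\sinh ky}{\sinh kL}\Big).
\end{equation}
(If $k=0$, take the limit $U=\frac{3V_0}{4L^3}(L^2-y^2)+\frac g6\,y(L^2-y^2)$.)
The first term has integral $V_0$ by the definition of $m$, and the second is
odd. Both vanish at $y=\pm L$. Differentiating, we see that $U$ has the slopes
\eqref{eq:slopes} and that $-U''+k^2U-gx$ is constant. Consequently
\begin{equation}\label{eq:EL}
\int_a^b U'\vphi'+k^2U\vphi-gx\vphi\,dx=0
\qquad\mbox{for all $\vphi\in H^1_0(a,b)$ with $\textstyle\int\vphi=0$.}
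\end{equation}
For such $\vphi$ we get $\F(U+\vphi)=\F(U)+\frac12\int|\vphi'|^2+k^2\vphi^2$.
Thus $U$ is the unique minimizer when the constraint $v\ge0$ is dropped.

Suppose that $u$ is a drop on $(a,b)$. It is continuous and positive there, so
we may perturb it by small multiples of any $\vphi\in C_c^\infty(a,b)$ with zero
mean. By density, $u$ also satisfies \eqref{eq:EL}. Subtracting the two
identities and taking $\vphi=u-U$ gives $u=U$. In particular $U'(a)\ge0$, which
means $\ell\le\ell_c$.

Conversely, let $\ell\le\ell_c$, so that $U'(a)\ge0$. It suffices to show that
$U>0$ in $(a,b)$. If not, $U$ has an interior minimum point $c$ with
$U(c)\le0$. The function $w=U'$ solves $w''=k^2w-g$, so $w''<0$ wherever
$w\le0$. Hence $w$ has no nonpositive interior minimum. As $w(a)\ge0=w(c)$, it
follows that $w>0$ in $(a,c)$. Then $U(c)>0$, a contradiction.
\end{proof}

By \eqref{eq:U}, the drop extended by zero is a Lipschitz function of $(x,a,b)$
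as long as $\ell$ stays away from $0$. The convergence statements of Section 2
therefore need only be checked for the endpoints.

\section{Proof of Theorem \ref{thm:ex} and of the comparison principle}
\subsection{Existence and uniqueness}\label{sec:ex}
We first solve \eqref{eq:S} with globally Lipschitz coefficients.

\begin{lemma}\label{lem:picard}
Let $f_1,f_2:\RR^2\to\RR$ be Lipschitz, $b_0-a_0\le\ell_c$ and $T>0$. There is
exactly one Lipschitz pair $(a,b)$ on $[0,T]$ that starts from $(a_0,b_0)$ and
satisfies
\begin{equation}\label{eq:refl}
\min\{a'-f_1(a,b),\ \ell_c-(b-a)\}=0,\qquad b'=f_2(a,b)\qquad\mbox{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
We begin with Skorokhod's formula. If $w$ is Lipschitz and $w(0)\le0$, then the
only Lipschitz solution of
$$
\mu(0)=0,\qquad\min\{\mu',\mu-w\}=0\quad\mbox{a.e.}
$$
is $\mu(t)=\max_{[0,t]}w_+$. Indeed, this function is Lipschitz, nondecreasing,
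at least $w$, and locally constant on $\{\mu>w\}$, so it is a solution. If
$\mu_1,\mu_2$ are two solutions, then on $\{\mu_1>\mu_2\}$ we have $\mu_1>w$,
and so $\mu_1'=0\le\mu_2'$ a.e.\ there. Hence $(\mu_1-\mu_2)_+\equiv0$, and
$\mu_1=\mu_2$ by symmetry.

For a continuous path $X=(a,b)$, set
$$
A(t)=a_0+\int_0^tf_1(X),\qquad B(t)=b_0+\int_0^tf_2(X).
$$
Apply the formula with $\mu=a-A$ and $w=B-A-\ell_c$. It shows that the pairs we
seek are exactly the fixed points of
$$
\Phi(X)(t)=\Big(A(t)+\max_{[0,t]}\,(B-A-\ell_c)_+\,,\ B(t)\Big).
$$
Give $\RR^2$ the maximum norm, and let $\Lambda>0$ be a Lipschitz constant for
$f_1$ and $f_2$. Then
$$
|\Phi(X)(t)-\Phi(Y)(t)|\le3\Lambda\int_0^t|X-Y| .
$$
So $\Phi$ is a contraction of $C([0,T];\RR^2)$, with ratio $3/4$, for the norm
$\sup_te^{-4\Lambda t}|X(t)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
It is enough to solve \eqref{eq:S} uniquely on each interval $[0,T]$. For
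$0<\delta<b_0-a_0$, restrict $G$ and $H$ to $[\delta,\ell_c]$ and extend them
continuously to $\RR$ by constants. By Lemma \ref{lem:picard}, the system
\eqref{eq:S} truncated in this way has a unique solution on $[0,T]$.

\medskip
\noindent{\bf Uniqueness.} Two solutions of \eqref{eq:S} have lengths bounded
below on $[0,T]$ by some such $\delta$. They then solve the same truncated
system, so they coincide.

\medskip
\noindent{\bf Existence.} We show that for small $\delta$ the truncated solution
has $\ell>\delta$ on $[0,T]$, and therefore solves \eqref{eq:S}. Suppose that
$\ell$ first equals $\delta$ at a time $t_1\le T$. Then \eqref{eq:ls} holds on
$[0,t_1]$. Since $|a|,|b|\le(|s|+\ell_c)/2$ and $\beta$ grows at most linearly,
it gives $|s'|\le C(1+|s|)$. By Gronwall's lemma, $\beta(a)+\beta(b)\le C_T$ on
$[0,t_1]$, with $C_T$ independent of $\delta$. If $\delta$ is so small that
$H(\delta)>C_T$, then \eqref{eq:ls} gives $\ell'>0$ just before $t_1$. This
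contradicts the choice of $t_1$.

\medskip
\noindent{\bf Global Lipschitz bound.} Let $\beta$ be bounded below. Since
$|\beta(a)-\beta(b)|\le K\ell_c$, \eqref{eq:ls} and \eqref{eq:s} give
$|s'|\le M$ a.e.\ on $[0,\infty)$ for some $M\ge|b'(0)|$. Suppose $b'(t)>M$, and
let $t_0<t$ be the last time at which $b'=M$. On $[t_0,t]$ we have
$\ell'=2b'-s'\ge b'>0$. So $H(\ell)$ decreases on this interval, and $b$ moves
by at most $\ell_c$. The equation for $b$ yields $b'(t)\le M+K\ell_c$. Reversing
the signs gives $b'\ge-M-K\ell_c$. Thus $b'$ and $a'=s'-b'$ are bounded.
\end{proof}

\subsection{Comparison principle}\label{sec:cp}
The argument here is that of \cite{KM}, arranged to cover barriers and the
homogenized law as well. Let $R(q,x)$ be nondecreasing in $q$ and $K$-Lipschitz
in $x$. We call a locally Lipschitz pair $(a,b)$ with $0<\ell\le\ell_c$ a
\emph{subsolution} if
$$
\min\{a'+R(G(\ell),a),\ \ell_c-\ell\}\le0,\qquad b'\le R(H(\ell),b)
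\qquad\mbox{a.e.},
$$
and a \emph{supersolution} if both inequalities are reversed. System
\eqref{eq:S} corresponds to $R=q-\beta(x)$, so the next lemma contains
Proposition \ref{prop:cp}. It also gives continuous dependence on $(a_0,b_0)$.

\begin{lemma}\label{lem:cp}
Let $(a_1,b_1)$ be a subsolution, $(a_2,b_2)$ a supersolution, and
$f=\max\{a_1-a_2,b_1-b_2\}$. Then $f(t)\le e^{Kt}f(0)$ if $f(0)\ge0$, and
$f(t)\le e^{-Kt}f(0)$ if $f(0)\le0$.
\end{lemma}

\begin{proof}
On $\{\ell_1<\ell_2\}$ we have $f=a_1-a_2$ and $\ell_1<\ell_c$, so a.e.\ there
$$f'\le R(G(\ell_2),a_2)-R(G(\ell_1),a_1)\le K|f|.$$
On $\{\ell_1\ge\ell_2\}$ we have $f=b_1-b_2$, so a.e.\ there
$$f'\le R(H(\ell_1),b_1)-R(H(\ell_2),b_2)\le K|f|.$$
Hence $f$ lies below the solution of $z'=K|z|$, $z(0)=f(0)$.
\end{proof}

\section{Constant $\beta$: traveling waves}\label{sec:TW}
\begin{proof}[Proof of Theorem \ref{thm:TW}]
If $\gamma\le2\beta$, define $\ell_\infty\in(0,\ell_c]$ by
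$G(\ell_\infty)=\beta-\gamma/2$, and solve
$$\ell'=2\big(G(\ell)-G(\ell_\infty)\big),\qquad s'=\gamma$$
with the given initial data. As $G$ is strictly decreasing, $\ell$ tends
monotonically to $\ell_\infty$, and so stays in $(0,\ell_c]$. The pair
$a=(s-\ell)/2$, $b=(s+\ell)/2$ satisfies \eqref{eq:S}, so it is the solution.
Its midpoint has speed $\gamma/2=c$.

If $\gamma>2\beta$, set $\ell_\infty=\ell_c$. By \eqref{eq:ls}, $\ell$ is
nondecreasing, and $\ell'\ge\gamma-2\beta$ while $\ell<\ell_c$. So after a
finite time $\ell=\ell_c$ and $a'=b'=\gamma-\beta=c$.

In both cases $\ell\to\ell_\infty$, and $a-ct$ and $b-ct$ converge. The solution
with initial length $\ell_\infty$ is a traveling wave. Any traveling wave has
constant length, which must then be $\ell_\infty$.
\end{proof}

\section{Periodic $\beta$: pulsating solutions and sticking}\label{sec:puls}
Fix $\underline\ell\in(0,\ell_c)$ with $H(\underline\ell)>2\max\beta$. By
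\eqref{eq:ls}, $\ell'>0$ whenever $\ell\le\underline\ell$. Hence
\begin{equation}\label{eq:bounds}
\min\{\ell(0),\underline\ell\}\le\ell(t)\le\ell_c,\qquad|a'|+|b'|\le C,
\end{equation}
where $C$ depends only on $\ell(0)$ and $\max|\beta|$. Under the hypothesis of
Theorem \ref{thm:puls} (i), inequality \eqref{eq:s} also gives
\begin{equation}\label{eq:sigma}
s'\ge\gamma-(\max\beta-\min\beta)>0 .
\end{equation}

\begin{lemma}\label{lem:front}
If $\max\beta-\min\beta<\gamma$, then $b'(t)>0$ for all large $t$.
\end{lemma}

\begin{proof}
The function $v=b'=H(\ell)-\beta(b)$ is Lipschitz. Since $b\ge s/2\to\infty$, we
have $v(t_0)>0$ for some $t_0$. From $\ell'=2v-s'\le2v$ and $H'\le0$ we obtain
$$v'\ge2H'(\ell)v-K|v|\ge-C|v|\quad\mbox{a.e.}$$
So $v(t)\ge v(t_0)e^{-C(t-t_0)}>0$ for $t\ge t_0$.
\end{proof}

As in \cite{KM}, we will use the position of the front as a clock. The key point
below is that the time lag between two solutions is monotone and bounded.

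\begin{proof}[Proof of Theorem \ref{thm:puls} (i)]
{\bf Existence.} For $l\in[\underline\ell,\ell_c]$, take the solution starting
from $(-l/2,l/2)$, and let $P(l)$ be its length at the unique time when $s=2p$.
The map $P$ is continuous by \eqref{eq:sigma} and Lemma \ref{lem:cp}. It sends
$[\underline\ell,\ell_c]$ into itself by \eqref{eq:bounds}, so it has a fixed
point. The corresponding solution $(a_*,b_*)$ has been translated by exactly $p$
at some time $T>0$. By uniqueness,
$$(a_*,b_*)(t+T)=(a_*,b_*)(t)+(p,p),$$
and this identity extends the solution to $t\in\RR$. The periodic function
$b_*'$ has a positive minimum by Lemma \ref{lem:front}.

\medskip
\noindent{\bf Convergence.} Given any solution $(a,b)$, define a $C^1$ function
$\tau$ by $b(t)=b_*(t+\tau(t))$. For a large integer $n$, Proposition
\ref{prop:cp} gives $b_*(t-nT)\le b(t)\le b_*(t+nT)$ for all $t\ge0$. Thus
$|\tau|\le nT$. When we differentiate the definition of $\tau$, the terms
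containing $\beta$ cancel:
\begin{equation}\label{eq:lag}
b_*'(t+\tau)\,\tau'=H(\ell(t))-H(\ell_*(t+\tau)).
\end{equation}
If $\tau'(t_1)=0$ for some $t_1$, then the two drops in \eqref{eq:lag} have the
same front and the same length at that moment. By uniqueness, $\tau$ is constant
from then on. Otherwise $\tau$ is monotone. In either case $\tau$ has a finite
limit $\tau_\infty$.

By \eqref{eq:lag} and \eqref{eq:bounds}, $\tau'$ is Lipschitz on $[0,\infty)$.
Since $\tau$ converges, this forces $\tau'\to0$. As $H$ is strictly decreasing,
\eqref{eq:lag} now gives $\ell(t)-\ell_*(t+\tau)\to0$. Therefore
\begin{equation}\label{eq:conv}
(a,b)(t)-(a_*,b_*)(t+\tau_\infty)\longrightarrow0 .
\end{equation}

\medskip
\noindent{\bf Uniqueness.} If $(a,b)$ is itself pulsating, with time period
$T'$, then \eqref{eq:conv} gives $p/T'=\lim b(t)/t=p/T$. The left side of
\eqref{eq:conv} is then periodic, so it vanishes identically.
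\end{proof}

For sticking we use the stationary upper barrier of \cite{KM}, together with a
similar lower one.

\begin{proof}[Proof of Theorem \ref{thm:puls} (ii)]
Since $0\le\min\beta<\max\beta-\gamma$, the set
$$J=\{\ell\in(0,\ell_c]\,;\ \min\beta\le G(\ell)\le\max\beta-\gamma\}$$
is a compact interval of length $p_0>0$. For $\ell\in J$, both $G(\ell)$ and
$H(\ell)$ lie in $[\min\beta,\max\beta]$.

Let $p\le p_0$. Choose a minimum point $\bar a$ of $\beta$ and a maximum point
$\bar b\in\bar a+J$. The constant pair $(\bar a,\bar b)$ is a supersolution.
Exchanging the roles of minimum and maximum gives a constant subsolution. After
translation by multiples of $p$, these pairs lie above and below $(a_0,b_0)$
respectively. By Lemma \ref{lem:cp}, the solution stays between them.
\end{proof}

\section{Homogenization}\label{sec:hom}
We follow \cite{KM} and freeze the contact angles on short time intervals.

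\begin{proof}[Proof of Theorem \ref{thm:hom}]
By Proposition \ref{prop:drop}, the limit problem is
\begin{equation}\label{eq:Shom}
\min\{a'+r(G(\ell)),\ \ell_c-\ell\}=0,\qquad b'=r(H(\ell))\qquad\mbox{a.e.}
\end{equation}
It has at most one solution with given initial data, by Lemma \ref{lem:cp} with
$R=r(q)$. The bounds \eqref{eq:bounds} do not depend on $\eps$. By the
Arzel\`a--Ascoli theorem, it is therefore enough to show that any locally
uniform limit $(a,b)$ of $(a^\eps,b^\eps)$ along a sequence $\eps\to0$ solves
\eqref{eq:Shom}.

Let $a$ and $b$ be differentiable at $t$, and let $q>H(\ell(t))$. For small $h$
and $\eps$ we have $(b^\eps)'\le q-\beta(b^\eps/\eps)$ on $[t,t+h]$. Comparison
for this scalar equation and Lemma \ref{lem:r}, rescaled by $\eps$, give
$$b^\eps(t+h)-b^\eps(t)\le r(q)h+\eps .$$
Letting $\eps\to0$, $h\to0$ and $q\downarrow H(\ell(t))$ in this order, we get
$b'(t)\le r(H(\ell(t)))$. Starting from $q<H(\ell(t))$ gives the reverse
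inequality.

The function $x=-a^\eps$ satisfies $x'\le G(\ell^\eps)-\beta(-x/\eps)$, with
equality where $\ell^\eps<\ell_c$. By \eqref{eq:r}, $\beta(-\,\cdot)$ has the
same effective velocity as $\beta$. So the same argument gives
$-a'(t)\le r(G(\ell(t)))$, with equality if $\ell(t)<\ell_c$. This proves
\eqref{eq:Shom}.
\end{proof}

\appendix
\section{The effective velocity: proof of Lemma \ref{lem:r}}
If $\min\beta\le q\le\max\beta$, then every closed interval of length $1$
contains an equilibrium, and so $|x(t)-x(0)|\le1$. Otherwise $x$ is monotone,
and by separation of variables it crosses each interval of length $1$ in time
$1/|r(q)|$. The functions $x(t)-x(0)$ and $r(q)t$ then agree at multiples of
this time, and in between they lie in a common interval of length $1$. This
proves the estimate.

The rest is the usual argument for rotation numbers. Let $x_q$ be the solution
with $x_q(0)=0$. For each $t>0$, the function $q\mapsto x_q(t)/t$ is continuous
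and nondecreasing. By the estimate, it converges uniformly to $r$ as
$t\to\infty$. \qed

\begin{thebibliography}{9}

\bibitem{FK} W.~M. Feldman and I.~C. Kim, \emph{Dynamic stability of equilibrium
capillary drops}, Arch. Ration. Mech. Anal. 211 (2014), 819--878.

\bibitem{GL} Y.~Gao and J.-G. Liu, \emph{Projection method for droplet dynamics
on groove-textured surface with merging and splitting}, arXiv:2005.07851.

\bibitem{GK} N.~Grunewald and I.~Kim, \emph{A variational approach to a
quasi-static droplet model}, Calc. Var. Partial Differential Equations 41
(2011), 1--19.

\bibitem{GW} P.~Guidotti and C.~Walker, \emph{On a model for a sliding droplet:
well-posedness and stability of translating circular solutions},
arXiv:1705.05492.

\bibitem{H} L.~M. Hocking, \emph{Sliding and spreading of thin two-dimensional
drops}, Quart. J. Mech. Appl. Math. 34 (1981), 37--55.

\bibitem{KM} I.~Kim and A.~Mellet, \emph{Liquid drops sliding down an inclined
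plane}, Trans. Amer. Math. Soc. 366 (2014), 6119--6150; arXiv:1203.2942.

\bibitem{KV} P.~Krej\v{c}\'{\i} and A.~Vladimirov, \emph{Lipschitz continuity of
polyhedral Skorokhod maps}, Z. Anal. Anwend. 20 (2001), 817--844.

\bibitem{SK} N.~Savva and S.~Kalliadasis, \emph{Droplet motion on inclined
heterogeneous substrates}, J. Fluid Mech. 725 (2013), 462--491.

\bibitem{S} A.~V. Skorokhod, \emph{Stochastic equations for diffusion processes
in a bounded region}, Theory Probab. Appl. 6 (1961), 264--274.

\end{thebibliography}

\end{document}
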